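\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}

\title[The Oguiso--Truong theorem]{An elementary proof of the Oguiso--Truong theorem on primitive automorphisms of rational and Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso and Truong found a rational threefold and a Calabi-Yau threefold with primitive automorphisms of positive entropy. We give a short proof of their theorem. Rationality is reduced to quadratic interpolation at three points. Primitivity is obtained by differentiating an invariant fibration at the periodic points of a torus automorphism. The proof needs no computation of invariants and no relative dynamical degrees.
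\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are defined over $\C$. Our aim is a simple proof of Theorem \ref{main}, which is the main theorem of \cite{OT15}. We begin with the problem behind it and with the known proofs.

\subsection{General Problem.}
Let $f$ be an automorphism of a projective manifold $Z$. Following Zhang \cite{Zh09}, one calls $f$ {\it primitive} if there is no pair of dominant rational maps $\varphi : Z \dashrightarrow B$ and $g : B \dashrightarrow B$ with
$$\varphi \circ f = g \circ \varphi\,\, ,\,\, 0 < \dim B < \dim Z\,\, .$$
The fibers of $\varphi$ are allowed to be disconnected. The $p$-th {\it dynamical degree} $\lambda_p(f)$ is the spectral radius of $f^*$ on $H^{2p}(Z, \C)$.

\begin{problem}\label{Existence}
Which rational manifolds and Calabi-Yau manifolds carry a primitive biregular automorphism of positive topological entropy?
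\end{problem}

Oguiso and Truong \cite{OT15} gave the first examples in dimension $3$, by resolving cyclic quotients of an abelian threefold. Such quotients have many automorphisms. The difficulties are to show that one of the quotients is rational and that some of the automorphisms are primitive.

\subsection{Proving rationality and primitivity.}
We compare the earlier arguments with the present ones.

(I) {\it Rationality.} In \cite{OT15} one computes a ring of invariants, passes to its quotient field, eliminates a variable to reach a quintic hypersurface, and finds on it a conic bundle with a section. Catanese, Oguiso and Verra \cite{COV15} make a similar elimination in dimension $4$, and Mellit \cite{Me17} proposes an approach to these quotients by counting rational curves.

Here we use only that three general points of the plane lie on a unique curve $x^3 = Q(y)$ with $Q$ quadratic. Completing the square in $Q$ then identifies the quotient birationally with $\PP^2 \times \PP^1$.

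(II) {\it Primitivity.} The proofs known to us for these threefolds (\cite{OT15}, \cite{Og19}) deduce primitivity from $\lambda_1 \not= \lambda_2$. This deduction rests on the existence and birational invariance of dynamical degrees of rational maps \cite{DS05}, and on the product formula for relative dynamical degrees (\cite{DN11}, \cite{DNT12}; see \cite{Tr20}, \cite{Da20} for algebraic proofs). There are other criteria for tori. Irreducibility of a polynomial is used in \cite[Section 3]{OT14} to exclude {\it holomorphic} fibrations, and \cite{Og17} treats {\it simple} abelian varieties. Neither covers rational fibrations on a product of elliptic curves.

Here we observe that, at a periodic point, the tangent space of an invariant fibration has to contain an eigenvector. There are finitely many eigenlines and the periodic points are dense, so one eigenline is tangent to the fibration everywhere. But that line is dense in the torus. Thus the chain rule and Kronecker's density theorem take the place of the theory just quoted.

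\begin{remark}\label{Credit}
The threefolds and the matrices below are those of \cite{OT15}, as is the eigenvalue computation on the torus. The birational map of Section 2 also appears there, in coordinates, as the outcome of the elimination (Remark \ref{Coordinates}). Replacing an invariant fibration by its tangent foliation is an established idea (see \cite{CF03}, \cite{BCK14}). Testing an invariant field of subspaces at periodic points is a familiar device in hyperbolic dynamics, and the density of periodic points and of eigenlines on tori is classical (see \cite{KH95}). What this note adds is the interpolation argument and the use of these facts to prove primitivity.
\end{remark}

\subsection{Main Result.}
Put
$$\omega := e^{2\pi\sqrt{-1}/3}\,\, ,\,\, E := \C/(\Z + \Z\omega)\,\, ,\,\, M := E \times E \times E\,\, .$$
The groups $G_3 := \langle \omega \rangle$ and $G_6 := \langle -\omega \rangle$ act on $M$ by scalar multiplication, freely outside a finite set. Let $X$ and $Y$ be the blow-ups of $M/G_3$ and $M/G_6$ at their singular points. Each of these points has type $\frac{1}{r}(1,1,1)$, so it is locally the vertex of the cone over the $r$-th Veronese embedding of $\PP^2$. Hence $X$ and $Y$ are smooth projective threefolds, and the exceptional loci are disjoint unions of copies of $\PP^2$. The threefold $X$ is a classical Calabi-Yau threefold \cite{Be83}.

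\begin{theorem}[{\cite[Theorem 1.4]{OT15}}]\label{main}

(1) The threefold $Y$ is rational.

(2) Each of $X$ and $Y$ has a primitive biregular automorphism of positive entropy such that $\lambda_1 \not= \lambda_2$ and neither $\lambda_1$ nor $\lambda_2$ is a Salem number.
\end{theorem}

Part (1) is proved in Section 2. Section 3 deals with entropy and dynamical degrees. Section 4 contains the criterion of primitivity (Theorem \ref{Criterion}) and the proof of part (2). Beyond basic geometry and topology, we quote only Kronecker's theorem and two classical properties of entropy, which are stated where they are used.

\section{Rationality of $Y$}

In this section, we prove Theorem \ref{main} (1).

Suitable constant multiples of the Weierstrass functions $\wp$ and $\wp'$ identify $E \setminus \{0\}$ with the plane curve
$$\Gamma : x^3 = y^2 + 1\,\, .$$
For $\zeta \in G_6$ we have $\wp(\zeta z) = \zeta^{-2}\wp(z)$ and $\wp'(\zeta z) = \zeta^{-3}\wp'(z)$. So $G_6$ acts by the six maps $(x, y) \mapsto (\xi x, \pm y)$ with $\xi^3 = 1$, and $Y$ is birational to $\Gamma^3/G_6$. We view $G_6$ as a subgroup of the group $H$ of all maps
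$$h(x, y) = (\xi x, \mu y + \nu)\,\, ,\,\, \xi, \mu \in \C^{\times}\,\, ,\,\, \nu \in \C\,\, .$$
The group $H$ acts diagonally on triples $p = ((x_i, y_i))_{i=1}^{3} \in (\C^2)^3$.

\begin{lemma}\label{Orbit}
The $H$-orbit of a general triple $p \in (\C^2)^3$ meets $\Gamma^3$ in exactly one $G_6$-orbit.
\end{lemma}

\begin{proof}
As the $y_i$ are distinct, there is a unique polynomial $Q$ of degree at most $2$ with $Q(y_i) = x_i^3$ for $i = 1, 2, 3$. We may assume that $Q$ is quadratic with distinct roots, since this is a Zariski open condition which holds when $p \in \Gamma^3$. By the uniqueness of $Q$, we have $h(p) \in \Gamma^3$ if and only if
\begin{equation}\label{Square}
\xi^3 Q(y) = (\mu y + \nu)^2 + 1
\end{equation}
as polynomials in $y$. Completing the square in $Q$ gives such an $h$. After replacing $p$ by $h(p)$, we have $Q = y^2 + 1$. Then (\ref{Square}) says that $\nu = 0$ and $\xi^3 = \mu^2 = 1$, that is, $h \in G_6$.
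\end{proof}

Theorem \ref{main} (1) now follows from:

\begin{proposition}\label{Rational}
$\Gamma^3/G_6$ is birational to $\PP^2 \times \PP^1$.
\end{proposition}

\begin{proof}
Consider
$$\rho(p) := ([x_1 : x_2 : x_3]\, ,\, [y_2 - y_1 : y_3 - y_1])$$
on the open subset of $(\C^2)^3$ where this formula makes sense. It maps onto $\PP^2 \times \PP^1$, and its fibers are exactly the $H$-orbits. By Lemma \ref{Orbit}, the general fiber of the induced map $\Gamma^3/G_6 \dashrightarrow \PP^2 \times \PP^1$ is one point. In characteristic $0$ such a map is birational.
\end{proof}

\begin{remark}\label{Coordinates}
The affine coordinates $x_2/x_1$, $x_3/x_1$, $(y_3 - y_1)/(y_2 - y_1)$ of $\rho$ are the generators $z$, $w$, $\gamma$ of $\C(Y)$ in \cite[Remark 2.7]{OT15}.
\end{remark}

\section{Topological entropy and dynamical degrees}

In this section, $(Z, G)$ stands for either $(X, G_3)$ or $(Y, G_6)$. We fix $P \in {\rm GL}(3, \Z)$ with real eigenvalues $\theta_1, \theta_2, \theta_3$ such that
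$$|\theta_1| > |\theta_2| > |\theta_3|\,\, .$$
As $|\theta_1\theta_2\theta_3| = 1$, both $\theta_1^2$ and $\theta_1^2\theta_2^2 = \theta_3^{-2}$ exceed $1$. The automorphism $f$ of $M$ given by $P$ commutes with $G$, so it induces an automorphism $\overline{f}$ of $M/G$. This preserves the singular set $S$ of $M/G$, and hence lifts to a biregular automorphism $f_Z$ of the blow-up $Z$.

\subsection{Topological entropy}
We use the following facts (see \cite[Corollary 16, Theorem 17]{Bo71}).

(a) The entropy $h_{top}$ of a linear automorphism of $\R^m/\Z^m$ is $\sum \log |\theta|$, summed with multiplicity over its eigenvalues with $|\theta| > 1$.

(b) Let $F$, $F'$ be continuous selfmaps of compact metric spaces, and let $\pi$ be a continuous surjection with $\pi \circ F = F' \circ \pi$. Then $h_{top}(F) \ge h_{top}(F')$, with equality if the fibers of $\pi$ are finite.

Applied to $Z \to M/G$ and $M \to M/G$, they give
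\begin{equation}\label{Entropy}
h_{top}(f_Z) \ge h_{top}(\overline{f}) = h_{top}(f) \ge \log \theta_1^2 > 0\,\, .
\end{equation}

\subsection{Dynamical degrees}
All cohomology groups have coefficients in $\C$.

\begin{lemma}\label{Degrees}
$\lambda_1(f_Z) = \theta_1^2$ and $\lambda_2(f_Z) = \theta_1^2\theta_2^2$.
\end{lemma}

\begin{proof}
Let $p \in \{1, 2\}$ and let $D \subset Z$ be the exceptional locus. Collapsing $D$ in $Z$ and $S$ in $M/G$ gives the same space, and $S$ is finite. Thus
$$H^{2p}(Z, D) \simeq H^{2p}(M/G, S) \simeq H^{2p}(M/G) \simeq H^{2p}(M)^G\,\, .$$
Since $D$ is a disjoint union of projective planes, $H^{2p-1}(D) = 0$. So the pair $(Z, D)$ gives an exact sequence
$$0 \to H^{2p}(M)^G \to H^{2p}(Z) \to H^{2p}(D)\,\, ,$$
compatible with $f^*$ and $f_Z^*$. On the last term $f_Z^*$ permutes the natural generators, so its eigenvalues there have modulus $1$.

Choose linear coordinates $z_i$ on $\C^3$ with $f^*dz_i = \theta_i\, dz_i$. Then $H^*(M)$ is the exterior algebra on the $dz_i$ and $d\overline{z}_i$. The spectral radii of $f^*$ on $H^2(M)$ and $H^4(M)$ are therefore $\theta_1^2$ and $\theta_1^2\theta_2^2$. They are attained on the classes
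$$dz_1 \wedge d\overline{z}_1\,\, ,\,\, dz_1 \wedge d\overline{z}_1 \wedge dz_2 \wedge d\overline{z}_2\,\, ,$$
which are $G$-invariant. Both radii exceed $1$, and the lemma follows.
\end{proof}

\begin{remark}
One may equally define $\lambda_p$ by means of $H^{p,p}(Z)$. Indeed $M$ has no non-zero $G$-invariant holomorphic $2$-form, so $H^{2,0}(Z) = 0$ by Hartogs' theorem. Hence $H^{2}(Z) = H^{1,1}(Z)$ and, dually, $H^4(Z) = H^{2,2}(Z)$.
\end{remark}

\section{Primitive automorphisms of $X$ and $Y$}

We first give the criterion of primitivity, and then deduce Theorem \ref{main} (2). The dimension plays no role in the criterion.

\begin{theorem}\label{Criterion}
Let $P \in {\rm GL}(n, \Z)$. Assume that the characteristic polynomial of $P$ is irreducible over $\Q$, and that its roots are real with pairwise distinct absolute values. Then the automorphism $f$ of $E^n$ given by $P$ is primitive.
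\end{theorem}

\begin{proof}
Let $v_1, \ldots, v_n \in \R^n$ be a basis of eigenvectors of $P$. For every $k \ge 1$ the eigenvalues of $P^k$ are distinct, so the lines $\C v_i$ are the only eigenlines of $P^k$.

{\it Step 1. Each line $\C v_i$ has dense image in $E^n$.} The row vectors $m \in \Q^n$ with $m v_i = 0$ form a proper subspace stable under $m \mapsto mP$. By irreducibility it is zero, so the coordinates of $v_i$ are linearly independent over $\Q$. Kronecker's theorem \cite[Section 1.5]{KH95} says that, for such a vector, $\R v_i$ has dense image in $\R^n/\Z^n$. Hence $\C v_i = \R v_i \oplus \omega \R v_i$ has dense image in $E^n = (\R^n \oplus \omega\R^n)/(\Z^n \oplus \omega\Z^n)$.

Now let $\varphi : E^n \dashrightarrow B$ and $g : B \dashrightarrow B$ be dominant rational maps with $\varphi \circ f = g \circ \varphi$ and $\dim B < n$. We have to show that $\varphi$ is constant. Choose a dense Zariski open set $U \subset E^n$ on which $\varphi$ is a submersion to the smooth locus of $B$. Identify all tangent spaces of $E^n$ with $\C^n$, and set
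$$K_x := {\rm Ker}\, d\varphi_x \subset \C^n \quad (x \in U)\,\, .$$
These subspaces have dimension $n - \dim B > 0$ and vary continuously with $x$.

{\it Step 2. Some $v_i$ lies in $K_x$ for all $x \in U$.} Fix $k \ge 1$. Differentiating $\varphi \circ f^k = g^k \circ \varphi$ gives
\begin{equation}\label{Kernel}
P^k K_x \subset K_{f^k(x)}
\end{equation}
for general $x$. By continuity, (\ref{Kernel}) holds for {\it all} $x \in U \cap f^{-k}(U)$, whether or not $g^k$ is defined at $\varphi(x)$.

Let $x \in U$ be a torsion point. Since $f$ permutes the finitely many points of any given order, $f^k(x) = x$ for some $k \ge 1$. By (\ref{Kernel}), the non-zero space $K_x$ is stable under $P^k$. So it contains an eigenvector of $P^k$, and hence one of the $v_i$. Thus the $n$ Zariski closed subsets
$$U_i := \{x \in U\, \vert\, d\varphi_x(v_i) = 0\}$$
of $U$ together contain all torsion points of $U$. These points are dense and $U$ is irreducible, so $U = U_i$ for some $i$.

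{\it Step 3. The map $\varphi$ is constant.} Take this $i$ and any $x \in U$. The set $T := \{t \in \C\, \vert\, x + tv_i \in U\}$ is the complement of a proper analytic subset of $\C$, so it is connected and dense in $\C$. By Step 2, the map $t \mapsto \varphi(x + tv_i)$ has zero derivative on $T$, so it is constant. By Step 1, the points $x + tv_i$ with $t \in T$ are dense in $U$. Hence $\varphi$ is constant.
\end{proof}

We apply this to the matrices of \cite[Lemma 4.3]{OT15}, namely
$$P = \left(\begin{array}{rrr}
0 & 1 & 0\\
0 & 0 & 1\\
-1 & 3a^2 & 0
\end{array}\right) \in {\rm GL}(3, \Z)\,\, ,\,\, a = 1, 2, 3, \ldots\,\, .$$
The following proposition gives Theorem \ref{main} (2).

\begin{proposition}\label{Examples}
For every $a$, and for both $Z = X$ and $Z = Y$, the automorphism $f_Z$ induced by $P$ is primitive and has positive entropy. It satisfies $\lambda_1(f_Z) < \lambda_2(f_Z)$, and neither of these numbers is a Salem number.
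\end{proposition}

\begin{proof}
The characteristic polynomial $\Phi(t) = t^3 - 3a^2t + 1$ does not vanish at $\pm 1$, so it is irreducible over $\Q$. Since $\Phi(0) > 0 > \Phi(1)$, it has real roots $\theta_2 > 1 > \theta_3 > 0$. Its third root is $\theta_1 = -\theta_2 - \theta_3$, so
$$|\theta_1| > \theta_2 > 1 > \theta_3 > 0\,\, .$$

By Theorem \ref{Criterion}, the automorphism $f$ of $M$ is primitive. The quotient map $q : M \dashrightarrow Z$ is dominant and $q \circ f = f_Z \circ q$. If a pair $(\varphi, g)$ contradicted the primitivity of $f_Z$, then $(\varphi \circ q, g)$ would contradict that of $f$. Hence $f_Z$ is primitive. Its entropy is positive by (\ref{Entropy}), and Lemma \ref{Degrees} gives
$$\lambda_1(f_Z) = \theta_1^2 < \theta_1^2\theta_2^2 = \theta_3^{-2} = \lambda_2(f_Z)\,\, .$$
These numbers lie in the cubic fields $\Q(\theta_1)$ and $\Q(\theta_3)$, so their degrees over $\Q$ are odd. A Salem number $s$ has even degree, because its conjugates are $s$, $1/s$ and pairs of complex conjugate numbers on the unit circle.
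\end{proof}

\begin{remark}\label{Higher}
For $n \ge 4$, Theorem \ref{Criterion} covers cases where the criterion $\lambda_1 > \lambda_2$ of \cite[Theorem 4.1 (1)]{OT15} applies to neither $f$ nor $f^{-1}$. For instance, $t^4 - t^3 - 3t^2 + t + 1$ is irreducible modulo $2$, and it has one root in each of the intervals $(2, 3)$, $(-2, -1)$, $(1/2, 1)$, $(-1/2, 0)$. Its companion matrix therefore gives a primitive automorphism of $E^4$ with $\lambda_1 < \lambda_2$ and $\lambda_3 < \lambda_2$.
\end{remark}

\end{document}
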